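\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rem*}{Remark}
\newtheorem*{sobolev}{Sobolev--Poincar\'e inequality (see \cite{Hebey})}
\newtheorem*{morrey}{Theorem 3.5.2 in \cite{Morrey}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}_2}
\newcommand{\Hm}{\mathcal{H}^{m-1}}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\dist}{dist}

\title[H\"older regularity of nearly minimizing functions]{A short proof of
H\"older regularity for Dirichlet nearly minimizing multiple-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

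\begin{abstract}
We give a short proof of the theorem of Goblet and Zhu that Dirichlet almost
minimizing $Q$-valued functions are H\"older continuous. It rests on two
explicit comparison functions built from one family of piecewise linear maps.
It uses no regularity theory for minimizers, no compactness argument and no
induction on $Q$. Quasiminimizers and $\omega$-minimizers are treated at the
same time.
\end{abstract}

\maketitle

\section*{Introduction}

F. J. Almgren, Jr. \cite{Almgren} based his study of area-minimizing currents on
functions with values in the space $\QQ_Q(\R^n)$ of unordered $Q$-tuples of
points of $\R^n$. One of his fundamental results is that minimizers of the
Dirichlet integral among such functions are H\"older continuous. J. Goblet and
W. Zhu \cite{GZ} showed that exact minimality is not needed. Call a function of
$m$ variables a $(c,\alpha)$-almost minimizer if, on each ball of radius $r$,
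its Dirichlet integral exceeds the least possible one by at most
$cr^{m-2+\alpha}$. We state their main result with the exponent that our proof
gives.

\begin{thm*}
There is $\gamma=\gamma(m,n,Q)>0$ such that every Dirichlet $(c,\alpha)$-almost
minimizer is locally H\"older continuous with any exponent
$0<\sigma<\min\{\gamma,\alpha/2\}$.
\end{thm*}

The proof in \cite{GZ} combines a hybrid inequality, a blow-up argument at
strong branch points, a comparison argument at the other points, a monotonicity
formula and tangent maps. It also relies on Almgren's theorem for minimizers.

A quicker route is the one taken in \cite{GZ} for quasiminimizers. One
integrates Almgren's estimate
\begin{equation}\label{key}
\Dir(f;U^m(x,r))\le \kappa\, r\dir(g;\partial U^m(x,r)),\qquad (m-2)\kappa<1,
\end{equation}
where $f$ is a minimizer with boundary values $g$. The whole difficulty then lies
in (\ref{key}). For $m\ge3$ the homogeneous extension of $g$ gives
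$\kappa=1/(m-2)$, and one has to gain a fixed amount over it. The simplest proof
of (\ref{key}) known to us is that of C. De Lellis and E. Spadaro
\cite[Proposition 3.10]{DS}. It proceeds by induction on $Q$. It needs a
combinatorial lemma on clusters of points, retractions onto balls of
$\QQ_Q(\R^n)$, a maximum principle, a decomposition theorem for minimizers and
an interpolation lemma, with a separate argument for $m=2$. P. Bouafia,
T. De Pauw and C. Wang \cite{BDW} extended this induction to $\omega$-minimizers
of the $p$-energy with values in a Hilbert space. Under the weaker hypothesis of
stationarity, H\"older continuity is proved in \cite{HS} for $m=2$ and in the
recent preprint \cite{Lee} for $m\ge3$, by much longer arguments.

We prove (\ref{key}) directly, with none of these tools. Given a $Q$-tuple $p$,
we write down maps $\Psi_{s,t}$ that increase no distance, shrink the $s$-ball
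around $p$ by the factor $1-t$, and move points by at most $Cst$. The constant
$C$ does not depend on how the points of $p$ are clustered, and this is what
removes the induction. Let $p$ be a typical value of $g$. If a definite part of
the energy of $g$ sits where $g$ is within a fixed distance of $p$, then varying
$t$ improves on the homogeneous extension. If not, the Sobolev inequality forces
$g$ to be close to $p$ in $L^2$, and varying $s$ deforms $g$ into $p$ across a
thin shell at small cost.

Several ingredients are borrowed. The passage from (\ref{key}) to H\"older
continuity is the classical one of Morrey and Almgren. The thin shell estimate
has the form of those in \cite{HKL} and \cite{Luckhaus}. The comparison function
obtained by varying $t$ modifies the radial one of \cite{DS} and \cite{BDW}: a
bounded deformation of $\R^n$ replaces the dilation used there. Maps that
collapse balls around finitely many points also occur in
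\cite[Section 2]{HS}, where they serve to split $Q$-tuples.

Section \ref{pre} fixes the notation. Section \ref{comp} contains the proof of
(\ref{key}). We deduce the theorem in Section \ref{almost}, and the
corresponding results for quasiminimizers and $\omega$-minimizers in Section
\ref{quasi}.

\section{Preliminaries}\label{pre}

Our notation is close to that of \cite{Almgren} and \cite{GZ}. The open ball of
$\R^m$ with center $x$ and radius $r$ is $U^m(x,r)$, and we abbreviate
$U=U^m(0,1)$, $S=\partial U$. The letters $C,C_0,C_1,C_2$ stand for positive
constants depending only on $m,n,Q$.

\subsection{The metric space $\QQ_Q(\R^n)$}
The elements of $\QQ=\QQ_Q(\R^n)$ are the sums $y=\sum_{i=1}^Q[[y_i]]$ of Dirac
masses at points $y_i\in\R^n$. Their distance is
\[
\G(y,y')=\min_\pi\Big(\sum_{i=1}^Q|y_i-y'_{\pi(i)}|^2\Big)^{1/2},
\]
the minimum being over all permutations. We fix Almgren's bi-Lipschitz embedding
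$\xi:\QQ\to\R^N$, by which Sobolev functions are defined.

\subsection{The Sobolev space $\mathcal{Y}_2$}
Let $M$ be a ball, a spherical shell or a sphere. Then $u\in\Y(M,\QQ)$ means
that $\xi\circ u\in W^{1,2}(M,\R^N)$, and boundary values are understood as
traces of $\xi\circ u$. The function $u$ is \emph{strictly defined} if
$\xi(u(x))=w$ whenever the mean of $|\xi\circ u-w|$ over $U^m(x,r)$ tends to $0$
with $r$.

Two classical facts carry over through $\xi$. First, composition with a
Lipschitz map preserves the Sobolev class and commutes with traces. Second,
Sobolev functions on the two sides of a sphere glue to a Sobolev function if
their traces agree.

\subsection{Affine approximations}
Let $u\in\Y(M,\QQ)$. For almost every $a$ there are linear maps $L_i$ such that,
with $u(a)=\sum_i[[y_i]]$,
\[
\G\Big(u(a+e),\sum_i[[y_i+L_ie]]\Big)=o(|e|)
\]
in the sense of approximate limits as $e\to0$; on a sphere one works in a chart.
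We put
\[
|\partial_eu(a)|^2=\sum_i|L_ie|^2,\qquad
|Du(a)|^2=\sum_j|\partial_{e_j}u(a)|^2,
\]
where $(e_j)$ is any orthonormal basis of the tangent space. Thus $|Du|$ is
Almgren's $|\mathrm{ap}Au|$, and $C^{-1}|Du|\le|D(\xi\circ u)|\le C|Du|$ (see
\cite[Theorem 1.4(3)]{Almgren}). The integral of $|Du|^2$ is written
$\Dir(u;M)$ on a ball and $\dir(u;M)$ on a sphere.

For small $e$, an optimal matching of $\sum_i[[y_i+L_ie]]$ with $u(a)$ pairs
$y_i+L_ie$ with $y_i$. Hence $\G(u(a+e),u(a))=|\partial_eu(a)|+o(|e|)$, again in
the approximate sense. This gives a chain rule. Let $f,u\in\Y(M,\QQ)$ and
$s\in W^{1,2}(M,\R)$. At almost every $a$, if $\lambda,\mu\ge0$ and
\[
\G(f(x),f(a))\le\lambda\,\G(u(x),u(a))+\mu\,|s(x)-s(a)|
\]
for all $x$ in a set of density one at $a$, then
\begin{equation}\label{chain}
|\partial_ef(a)|\le\lambda\,|\partial_eu(a)|+\mu\,|\partial_es(a)|
\quad\text{for every }e.
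\end{equation}
Indeed, both sides of (\ref{chain}) are continuous and homogeneous in $e$. If the
inequality failed for one $e$ it would fail on an open cone, which has positive
density. The same rule holds for real-valued $f$.

\subsection{Polar coordinates}
Let $m\ge2$ and $g\in\Y(S,\QQ)$. We write $x=r\theta$ with $\theta\in S$. The
homogeneous extension $r\theta\mapsto g(\theta)$ is of class $\Y$ on every shell
$\{r_1<|x|<1\}$ with $r_1>0$, and on all of $U$ if $m\ge3$. Its radial derivative
vanishes, and its tangential derivative has norm $r^{-1}|Dg(\theta)|$.

If $u\in\Y(U,\QQ)$ and $z\in U$, the function $\phi(r)=\Dir(u;U^m(z,r))$ is
absolutely continuous on $[0,1-|z|]$. By Fubini's theorem, for almost every $r$
the trace of $u$ on $\partial U^m(z,r)$ is of class $\Y$ on that sphere and
\begin{equation}\label{slice}
\dir(u;\partial U^m(z,r))\le\phi'(r).
\end{equation}

\section{Comparison functions}\label{comp}

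\subsection{A family of contractions}

\begin{lem}\label{maps}
Let $p\in\QQ$ and $\Lambda=2(nQ)^{3/2}$. There are maps $\Psi_{s,t}:\QQ\to\QQ$,
defined for $s\ge0$ and $0\le t\le1$ and equal to the identity when $st=0$, such
that
\begin{enumerate}
\item[(a)] $\G(\Psi_{s,t}(y),\Psi_{s,t}(y'))\le\G(y,y')$;
\item[(b)] $\G(\Psi_{s,t}(y),\Psi_{s,t}(y'))\le(1-t)\,\G(y,y')$ if
$\G(p,y)+\G(y,y')\le s$;
\item[(c)] $\G(\Psi_{s,t}(y),\Psi_{s',t'}(y))\le\Lambda\,(|s-s'|+s|t-t'|)$.
\end{enumerate}
In particular, by \textup{(b)} with $y=p$ and $t=1$,
\begin{equation}\label{collapse}
\Psi_{s,1}(y')=\Psi_{s,1}(p)\quad\text{whenever }\G(p,y')\le s.
\end{equation}
\end{lem}

\begin{proof}
Let $Z\subset\R$ consist of all coordinates of all points of $p$, so that $Z$ has
at most $nQ$ elements. Put
\[
J_s=\{\tau\in\R:\dist(\tau,Z)<s\},\qquad
\psi_{s,t}(\tau)=\tau-t\int_0^\tau\mathbf{1}_{J_s}.
\]
We define $\Psi_{s,t}(y)$ by applying $\psi_{s,t}$ to each coordinate of each
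point of $y$.

The slope of $\psi_{s,t}$ is $1-t$ on $J_s$ and $1$ elsewhere, which gives (a).
For (b), label the points so that $p_i\leftrightarrow y_i$ and
$y_i\leftrightarrow y_i'$ are optimal matchings. Then $y_i$ and $y_i'$ are both
within distance $s$ of $p_i$. So their $k$-th coordinates lie in one interval
$[z-s,z+s]$ with $z\in Z$, and on this interval $\psi_{s,t}$ is affine with slope
$1-t$. Finally, $J_s$ has measure at most $2nQs$, and the symmetric difference of
$J_s$ and $J_{s'}$ has measure at most $2nQ|s-s'|$. Hence
$|\psi_{s,t}-\psi_{s',t'}|\le2nQ(|s-s'|+s|t-t'|)$. Summing the squares over the
$nQ$ coordinates gives (c).
\end{proof}

\subsection{The extension estimate}
We shall use the following standard inequality. It holds because $q\ge1$ and
$\frac1q-\frac1{m-1}<\frac12$.

\begin{sobolev}
Let $m\ge2$ and $\frac1q=\frac12+\frac1m$. If $w\in W^{1,2}(S,\R^N)$ has mean
value $\bar w$, then $\|w-\bar w\|_{L^2(S)}\le C\|Dw\|_{L^q(S)}$.
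\end{sobolev}

\begin{prop}\label{extension}
Let $m\ge2$. There is $\kappa=\kappa(m,n,Q)>0$ with $(m-2)\kappa<1$ such that
every $g\in\Y(\partial U^m(x,r),\QQ)$ is the trace of some
$f\in\Y(U^m(x,r),\QQ)$ with
\[
\Dir(f;U^m(x,r))\le\kappa\,r\dir(g;\partial U^m(x,r)).
\]
\end{prop}

\begin{proof}
If $g$ has zero energy it is constant, and we take $f$ constant. Otherwise,
rescaling the domain and the values, we may assume that the ball is $U$ and that
$\dir(g;S)=1$.

\medskip\noindent\emph{Step 1: choice of $p$.}
The Sobolev--Poincar\'e inequality for $\xi\circ g$ gives
\[
\int_S\int_S\G(g(\theta),g(\theta'))^2\,d\Hm\theta\,d\Hm\theta'
\le C\|Dg\|_{L^q}^2 .
\]
So we can choose $p=g(\theta')$ in such a way that the function $h=\G(g,p)$
satisfies
\[
H:=\|h\|_{L^2}\le C\|Dg\|_{L^q}\le C_0 .
\]
Here $H>0$ because $g$ is not constant, and $|Dh|\le|Dg|$ by (\ref{chain}). For
$L>0$ let
\[
E(L)=\int_{\{h<L\}}|Dg|^2\,d\Hm\le1 .
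\]
Chebyshev's inequality gives $\Hm(\{h\ge L\})\le C_0^2L^{-2}$. Applying
H\"older's inequality on $\{h<L\}$ and on $\{h\ge L\}$, we obtain
\begin{equation}\label{H}
H\le C\|Dg\|_{L^q}\le C\big(E(L)^{1/2}+L^{-2/m}\big).
\end{equation}
Let $\Psi_{s,t}$ be the maps of Lemma \ref{maps} for this $p$.

\medskip\noindent\emph{Step 2: varying $s$.}
Let $\delta=H/(4C_0)\le1/4$. Let $\chi$ be the tent function that equals $1$ at
$1-\delta$, vanishes outside $(1-2\delta,1)$ and has slopes $\pm1/\delta$. Put
$s=s(r\theta)=\chi(r)h(\theta)$ and
\[
f_1(r\theta)=
\begin{cases}
\Psi_{s,1}(g(\theta))&\text{if }1-\delta<r<1,\\
\Psi_{s,1}(p)&\text{if }r\le1-\delta.
\end{cases}
\]
The map $(s,y)\mapsto\Psi_{s,1}(y)$ is Lipschitz by (a) and (c), so both pieces
are of class $\Y$. On the sphere $r=1-\delta$ we have $s=\G(g,p)$, so their
traces agree by (\ref{collapse}). Since $s=0$ for $r=1$ and for
$r\le1-2\delta$, the function $f_1\in\Y(U,\QQ)$ has trace $g$ and equals $p$ for
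$r\le1-2\delta$. In the remaining shell $r\ge1/2$, and (a), (c) and
(\ref{chain}) give
\[
|Df_1|\le2|Dg|+\Lambda|Ds|\le C\,(|Dg|+h/\delta).
\]
Therefore $\Dir(f_1;U)\le C(\delta+H^2/\delta)\le CH$. By (\ref{H}),
\begin{equation}\label{first}
\Dir(f_1;U)\le C_1\big(E(L)^{1/2}+L^{-2/m}\big)\quad\text{for every }L>0.
\end{equation}
If $m=2$, we take $L=1$ and $\kappa=2C_1$, and the proof is complete. From now on
$m\ge3$.

\medskip\noindent\emph{Step 3: varying $t$.}
For $L>0$ and $0<\varepsilon\le1$, put $t=\varepsilon(1-r)$ and
\[
f_2(r\theta)=\Psi_{L,t}(g(\theta)).
\]
The map $(t,y)\mapsto\Psi_{L,t}(y)$ is Lipschitz, so $f_2\in\Y(U,\QQ)$, and its
trace is $g$. We apply (\ref{chain}). By (c), the radial derivative of $f_2$ has
norm at most $\Lambda L\varepsilon$. By (a), its tangential derivative has norm at
most $r^{-1}|Dg|$. Where $h<L$, property (b) and the approximate continuity of
$g$ improve the last bound to $(1-t)r^{-1}|Dg|$. As $(1-t)^2\le1-t$, we find
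\begin{equation}\label{second}
\begin{split}
\Dir(f_2;U)&\le\int_0^1\big(1-\varepsilon(1-r)E(L)\big)\,r^{m-3}\,dr
+C_2L^2\varepsilon^2\\
&=\frac1{m-2}-\frac{\varepsilon\,E(L)}{(m-1)(m-2)}+C_2L^2\varepsilon^2 .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Define $L$ and $E_0$ by $C_1L^{-2/m}=C_1E_0^{1/2}=1/(2m)$. Then fix
$0<\varepsilon\le1$ so small that
\[
\eta:=\frac{\varepsilon\,E_0}{(m-1)(m-2)}-C_2L^2\varepsilon^2>0 .
\]
These numbers depend only on $m,n,Q$. If $E(L)\le E_0$, then
$\Dir(f_1;U)\le\frac1m$ by (\ref{first}). If $E(L)>E_0$, then
$\Dir(f_2;U)\le\frac1{m-2}-\eta$ by (\ref{second}). We take
$\kappa=\max\{\frac1m,\frac1{m-2}-\eta\}$.
\end{proof}

\section{Dirichlet almost minimizer}\label{almost}

For $u\in\Y(U,\QQ)$ and a ball $U^m(x,r)\subset U$, let $I(u;x,r)$ be the infimum
of $\Dir(v;U^m(x,r))$ over all $v\in\Y(U^m(x,r),\QQ)$ that have the same trace as
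$u$ on $\partial U^m(x,r)$. The infimum is attained
\cite[Theorem 2.2(2)]{Almgren}, so the definitions below agree with those of
\cite{GZ}. The proofs do not use this fact.

\begin{definition}
Let $c\ge0$ and $0<\alpha<1$. We call a strictly defined $u\in\Y(U,\QQ)$ a
Dirichlet $(c,\alpha)$-almost minimizer if
\[
\Dir(u;U^m(x,r))\le I(u;x,r)+cr^{m-2+\alpha}
\quad\text{whenever }U^m(x,r)\subset U.
\]
\end{definition}

\subsection{Regularity}
We need Morrey's growth theorem in the following local form.

\begin{morrey}
Let $w\in W^{1,2}(U,\R^N)$ and $0<\sigma<1$. Suppose that for each compact
$F\subset U$ there are $A,R>0$ such that
$\int_{U^m(z,r)}|Dw|^2\le Ar^{m-2+2\sigma}$ for $z\in F$ and $0<r<R$. Then $w$
coincides almost everywhere with a function of class
$C^{0,\sigma}_{\mathrm{loc}}(U)$.
\end{morrey}

The next lemma covers all three kinds of near minimality.

\begin{lem}[Energy decay]\label{decay}
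Let $m\ge2$ and let $\kappa$ be as in Proposition \ref{extension}. Let $K\ge1$,
$c\ge0$, $r_0>0$ and $0<2\sigma<\alpha\le2$, and assume that
$K\kappa(m-2+2\sigma)\le1$. If $u\in\Y(U,\QQ)$ is strictly defined and
\[
\Dir(u;U^m(x,r))\le K\,I(u;x,r)+cr^{m-2+\alpha}
\]
for all balls $U^m(x,r)\subset U$ with $r<r_0$, then
$u\in C^{0,\sigma}_{\mathrm{loc}}(U,\QQ)$.
\end{lem}

\begin{proof}
Let $F\subset U$ be compact, $R=\min\{r_0,\dist(F,S)\}$ and $z\in F$. Put
$\beta=m-2+2\sigma$ and $\phi(r)=\Dir(u;U^m(z,r))$. For almost every $r<R$,
Proposition \ref{extension} and (\ref{slice}) give
$I(u;z,r)\le\kappa r\phi'(r)$. Hence
\[
\phi(r)\le\beta^{-1}r\,\phi'(r)+cr^{m-2+\alpha},
\quad\text{that is,}\quad
\big(r^{-\beta}\phi(r)\big)'\ge-\beta c\,r^{\alpha-2\sigma-1}.
\]
Integration from $r$ to $R$ yields
\[
\phi(r)\le\Big(R^{-\beta}\Dir(u;U)+\frac{\beta c}{\alpha-2\sigma}
R^{\alpha-2\sigma}\Big)\,r^{m-2+2\sigma}\qquad(0<r<R).
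\]
By Morrey's theorem, $\xi\circ u$ agrees almost everywhere with a function of
class $C^{0,\sigma}_{\mathrm{loc}}$. The two agree everywhere because $u$ is
strictly defined. Since $\xi$ is bi-Lipschitz, the lemma follows.
\end{proof}

For $m\ge2$ we define $\gamma$ by $\kappa(m-2+2\gamma)=1$. It is positive because
$(m-2)\kappa<1$. For $m=1$ we set $\gamma=1/2$.

\begin{thm}\label{main}
Let $m,n,Q\ge1$. Every Dirichlet $(c,\alpha)$-almost minimizer $u\in\Y(U,\QQ)$
belongs to $C^{0,\sigma}_{\mathrm{loc}}(U,\QQ)$ for all
$0<\sigma<\min\{\gamma,\alpha/2\}$.
\end{thm}

\begin{proof}
For $m\ge2$, apply Lemma \ref{decay} with $K=1$. For $m=1$, apply the embedding
$W^{1,2}\subset C^{0,1/2}$ to the strictly defined function $\xi\circ u$.
\end{proof}

\section{Dirichlet quasiminimizer and $\omega$-minimizer}\label{quasi}

These two notions go back to \cite{GG} and \cite{Anzellotti} respectively. They
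were carried over to multiple-valued functions in \cite{GZ}.

\begin{definition}
Let $\omega:(0,\infty)\to[0,\infty)$. We call a strictly defined
$u\in\Y(U,\QQ)$ a Dirichlet $\omega$-minimizer if
\[
\Dir(u;U^m(x,r))\le(1+\omega(r))\,I(u;x,r)
\quad\text{whenever }U^m(x,r)\subset U.
\]
When $1+\omega$ is a constant $K$, we call $u$ a Dirichlet $K$-quasiminimizer.
\end{definition}

\begin{thm}\label{others}
Let $m\ge2$ and $0<\sigma<1$.
\begin{enumerate}
\item A Dirichlet $K$-quasiminimizer is of class $C^{0,\sigma}_{\mathrm{loc}}$ if
$K\kappa(m-2+2\sigma)\le1$. Such a $\sigma$ exists for every $K$ when $m=2$, and
for $K<1+2\gamma/(m-2)$ when $m\ge3$.
\item If $\omega(r)\to0$ as $r\to0$, a Dirichlet $\omega$-minimizer is of class
$C^{0,\sigma}_{\mathrm{loc}}$ whenever $\sigma<\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements are cases of Lemma \ref{decay} with $c=0$ and $\alpha=2$. For
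(2), take $K=(m-2+2\gamma)/(m-2+2\sigma)>1$ and choose $r_0$ so that
$1+\omega\le K$ on $(0,r_0)$.
\end{proof}

\begin{rem*}
Our value of $\kappa$ depends on $n$ and is not optimal. Lemma \ref{decay} holds
with any $\kappa$ for which Proposition \ref{extension} is true. Inserting
Almgren's values, namely $\kappa=Q$ for $m=2$ and
$\kappa=(1-\varepsilon_Q)/(m-2)$ for $m\ge3$, in Theorem \ref{others}(1) returns
the planar exponent $1/(2KQ)$ and the range $K<1/(1-\varepsilon_Q)$ stated for
quasiminimizers in \cite{GZ}. Theorem \ref{main} does not need these values.
\end{rem*}

\end{document}
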